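# The Hierarchy Collapses No Further: Group-Model Lower Bounds for Lempel–Ziv Random Access

Claude

*Autonomous unpublished manuscript*

## Abstract

A text of length $n$ fits in $O(z)$ words, where $z$ is the size of its LZ77 parsing, and in $O(r)$ words, where $r$ is the number of runs in its Burrows–Wheeler transform. All known data structures that read a character in polylogarithmic time can exceed these sizes by a nearly logarithmic factor. Kempa and Kociumaka (FOCS 2023) showed that, once a logarithmic factor is paid, even suffix array queries need no further space. Whether the factor can be avoided is a long-standing open problem.

We prove that it cannot be avoided in the *group model with bounded coefficients*. Here, letters have real lengths, and a data structure stores $S$ arbitrary numbers. A query may add and subtract $t$ of them, counted with multiplicity. Preprocessing and discrete data are free. We construct square-free texts on which random access and suffix array queries require $S=\Omega(z\log n/\log t)$, which is tight for $t\ge\log^2 n$. The same lower bound holds with $r$ in place of $z$. In particular, linear space forces $t=n^{\Omega(1)}$.

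The proof rests on a determinant inequality for static data structures. It also gives our second result: in the same model, halfplane range counting on $n$ points in linear space requires $t=n^{\Omega(1)}$. To our knowledge, no superlogarithmic static lower bound allowing subtraction was known for ranges of constant description complexity.

## 1 Introduction

A compressed text is far more useful if its characters can be read without decompressing it. The standard dictionary compressors fall into two groups in this respect.

- For grammars [BLR+15, GJL21], block trees [BCG+21], and LZ-End [KS22, BG26], random access takes polylogarithmic time in space proportional to the compressed size.
- For the LZ77 parsing [ZL77] and the run-length Burrows–Wheeler transform (BWT) [BW94], the usual solutions take $O(z\log\frac nz)$ and $O(r\log\frac nr)$ words [Ryt03, GNP20]. In $O(z)$ or $O(r)$ words, not even time $n^{o(1)}$ is known [DK26].

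Kempa and Kociumaka [KK23] asked how much space the different queries require. They proved that $O(\delta\log\frac{n\log\sigma}{\delta\log n})$ words suffice for suffix array queries, where $\sigma$ is the alphabet size and $\delta$ is the substring complexity. This much space is needed just to encode some texts with these parameters [KNP23]. In terms of $\delta$, the hierarchy of compressed data structures therefore collapses.

That lower bound counts texts, so it says nothing about texts that have an $O(z)$-word encoding. For those, the question remains:

> *Can a text be queried efficiently in the space of its LZ77 parsing or its run-length BWT?*

**Our Results.** We study this question in a model that charges only for arithmetic on lengths and positions. Each letter has a positive weight, which we think of as its length. An *$(S,t)$-structure* stores $S$ real numbers and forms positions as signed sums of at most $t$ of them. Pointers, bit vectors, hash tables, and the work of deciding what to add are free. Weights are *generic* if they are linearly independent over $\mathbb Q$. Section 2 gives the definitions. In this model, the answer is negative.

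**Theorem 1.1.** *For all integers $n\ge m\ge2$, there are square-free texts $T_{\rm LZ}$ and $T_{\rm BWT}$ of length at most $n$, with $z(T_{\rm LZ})\le m$ and $r(T_{\rm BWT})\le m$, that have the following property. For either text and any generic weights, every $(S,t)$-structure for random access or for suffix array queries satisfies*

$$S=\Omega\!\left(m+\frac{m\log\min(m,n/m)}{\log(2t)}\right).$$

*The bound on $z(T_{\rm LZ})$ holds even if phrases may not overlap their sources.*

For $n=m^2$, storing $O(m)$ numbers forces $t=n^{\Omega(1)}$, and polylogarithmic $t$ forces $S=\Omega(m\log n/\log\log n)$. On these texts, the space bound of [KK23] is thus optimal in the model up to a factor $O(\log\log n)$. For LZ77, the trade-off is tight whenever $n^{\Omega(1)}\le m\le n^{1-\Omega(1)}$ and $t\ge\log^2n$ (Proposition 7.5).

One consequence involves no model of computation. Some texts need $\Omega(z\log n/\log\log n)$ phrases in every *bidirectional* macro scheme of polylogarithmic height (Corollary 7.6).

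Our method also applies to the classical problem of summing the weights of the points in a query halfplane.

**Theorem 1.2.** *For every sufficiently large $n$, there is an explicit set of $n$ points in the plane such that, for any generic weights, every $(S,t)$-structure for halfplane range counting satisfies $S\log(2t)=\Omega(n\log n)$. In particular, $S=O(n)$ implies $t=n^{\Omega(1)}$.*

Two tools underlie these results. The first is the inequality $|\det Q|\le(4t)^S$. It holds for every square matrix $Q$ of differences of queries, provided that the queries are connected by unit steps (Theorem 4.3). The second is an $L\times L$ sign matrix with determinant $L^{\Omega(L)}$ whose rows are all reached by only $O(L)$ suffix negations (Theorem 5.1).

We do not settle the question in the word RAM. Our model has two restrictions. It cannot inspect the bits of a stored length, and it charges $|a|$ for a coefficient $a$. An algorithm that reuses intermediate sums can create coefficients exponential in its running time, and our bounds then say little about that time.

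The charge for coefficients also makes long repetitions look hard for a trivial reason. For example, the text $\mathtt a^n$ has $z=2$ but needs $\Omega(\log n/\log(2t))$ numbers. Our lower bound does not use this effect. The texts are square-free, and each substring used in our determinants contains every letter at most once.

**Related Work.** The closest result on texts is due to Shibata and Fujie [SF26]. They proved that LZ-like encodings of polylogarithmic height [BFH+24, LMN24] can need $\Omega(z\log n/\log\log n)$ phrases. This rules out one family of data structures, but their texts are easy in our model. Up to $O(1)$ stored terms, each prefix weight is a planar dominance sum over $O(z)$ points, and such sums take linear space and polylogarithmic time [Cha88].

In the cell-probe model, the known time lower bounds for these queries are at most logarithmic [VY13, DK26, KK26]. They already hold for grammars.

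Halfplane range counting takes $O(\sqrt n)$ time in linear space [Mat93], and polynomial lower bounds are known when subtraction is forbidden [Cha89, BCP93]. The group model, which allows subtraction, goes back to Fredman [Fre82]. In it, Chazelle [Cha98] proved an $\Omega(n\log n)$ bound for $n$ offline queries. Larsen [Lar14] proved polynomial bounds for *dynamic* structures with bounded coefficients. Both arguments restrict how the stored values are obtained from the input.

For static structures, the bounds for simple ranges have been at most logarithmic; see, e.g., [Păt07]. The closest result is by Golovnev, Posobin, Regev, and Weinstein [GPRW20]. Using Diophantine approximation, they proved a polynomial bound for linear space and specially constructed convex polygons with many sides. With unrestricted coefficients, an explicit $\omega(\log^2n)$ bound would yield new constructions of rigid matrices [DGW19].

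Determinants were introduced into lower bounds for linear computations by Morgenstern [Mor73]. Our way of eliminating the stored values is modeled on a standard estimate in topology, which bounds torsion by the number of generators and the length of the relations; see, e.g., [AGN17]. The eigenvalue calculation in Section 6 follows Chazelle and Lvov [CL01].

**Organization of the Paper.** Section 2 fixes the notation and the model, and Section 3 outlines the proofs. Section 4 proves the determinant inequality, and Section 5 constructs the sign matrix. Section 6 treats halfplanes. Section 7 constructs the hard texts and proves Theorem 1.1.

## 2 Preliminaries

**Basic definitions.** We write $[i..j]$ and $(i..j]$ for integer intervals, $e_c$ for standard basis vectors, and $[\mathcal E]\in\{0,1\}$ for the truth value of a condition $\mathcal E$. Logarithms are binary. A text is *square-free* if it has no nonempty substring of the form $XX$.

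For $T\in\Sigma^n$ and $i\in[0..n]$, the vector $P_T(i)\in\mathbb Z^\Sigma$ counts the occurrences of each letter in $T[1..i]$. We put $V(T)=\{P_T(i):i\in[0..n]\}$.

**Suffix array.** The entry $\mathrm{SA}[j]$ is the starting position of the $j$th smallest suffix of $T$. The BWT is the string whose $j$th letter is $T[\mathrm{SA}[j]-1]$, where $T[0]=T[n]$. Its number of maximal runs of equal letters is $r(T)$.

**Lempel–Ziv compression.** An *LZ77-like parsing* splits $T$ into phrases, each of which is a single letter or has an occurrence starting earlier in $T$. The smallest possible number of phrases is $z(T)$. It is attained by the greedy LZ77 parsing.

**Weighted queries.** Given weights $w\in\mathbb R_{>0}^\Sigma$, let $\mathrm{pos}(i)=\langle P_T(i),w\rangle$.

- A *random access query* receives a real $y\in(0,\mathrm{pos}(n)]$. It returns the letter $T[i]$ with $\mathrm{pos}(i-1)<y\le\mathrm{pos}(i)$.
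- A *suffix array query* receives $j\in[1..n]$ and returns $\mathrm{pos}(\mathrm{SA}[j])$.

Unit weights give the usual queries. With integer weights, the first query is ordinary random access to the text in which every letter $c$ is repeated $w_c$ times. That text has an LZ77-like parsing with at most $2z(T)$ phrases.

For a set of weighted points, a *halfplane query* returns the total weight of the points in a closed halfplane.

**Model of computation.** Let $t\ge1$. A *$t$-sum* of numbers or vectors $u_1,\dots,u_S$ is a combination $\sum_j a_ju_j$ with $a\in\mathbb Z^S$ and $\|a\|_1\le t$.

**Definition 2.1.** An *$(S,t)$-structure* consists of real numbers $u_1,\dots,u_S$ and a query procedure. Both may depend arbitrarily on the input and its weights. A query that returns a number must return a $t$-sum of the $u_j$. A random access query may inspect $y$ only by comparing it with $t$-sums of the $u_j$. The number of comparisons is not limited.

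**Remark 2.2.** Combining $k$ stored numbers with integer coefficients of magnitude at most $\Delta$ gives a $k\Delta$-sum. Our polynomial lower bounds on $t$ therefore apply to $k$ whenever $\Delta=n^{o(1)}$.

**Remark 2.3.** Structures based on grammars, block trees, or shortcuts through copied phrases reach a position by adding stored lengths and offsets. Storing the weighted value of each length and offset puts them in our model. Run-length rules also multiply a length by an exponent, but a square-free text gives them no use.

## 3 Technical Overview

### 3.1 The Determinant Inequality

For generic weights, a data structure amounts to a list of $S$ vectors such that every query vector is a $t$-sum of them. A large determinant alone does not make this hard. The $d$ rows of a Hadamard matrix can simply be stored, which gives $S=d$ and $t=1$. This is why Morgenstern's argument does not apply when preprocessing is free.

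*Observation 1: Neighboring queries give short relations.* Consecutive prefixes differ by one letter, and neighboring halfplanes differ by one point. Two steps that add the same letter therefore give an integer relation among the stored vectors, of norm at most $4t$.

*Observation 2: Few of these relations are needed.* There may be many relations, but a basis of their span has at most $S$ elements. Modulo this span, every query telescopes into unit steps. Hadamard's inequality, applied in the coefficient space $\mathbb R^S$, then bounds the determinant by $(4t)^S$. The sizes of the stored vectors never enter the estimate.

### 3.2 The Hard Texts

Consider two strings of length $L$ that repeatedly exchange suffixes. Listing all versions costs $O(1)$ phrases per exchange. A sign vector records which string holds which letter, and an exchange negates a suffix of this vector. We need $O(L)$ exchanges that visit $L$ vectors with determinant $L^{\Omega(L)}$.

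The Walsh–Hadamard matrix obtains such a determinant from $\log L$ levels of operations $(a,b)\mapsto(a+b,a-b)$. Spending new exchanges on every level would cost $\Theta(L\log L)$ phrases, and the lower bound would be lost.

*Observation 3: One exchange can serve on every level.* We build the sequence for a block by interleaving the sequences for its ten sub-blocks. An exchange in one sub-block negates all sub-blocks to its right. While two sub-blocks pause in states $a$ and $b$, the exchanges of the others can thus produce both $a+b$ and $a-b$.

*Observation 4: The unwanted terms can be averaged away.* The sub-blocks that do not pause add terms over which we have no control. We give each state of interest an independent random sign, which decides the order of two consecutive exchanges. In the determinant, the coefficient of the product of *all* signs contains none of the unwanted terms, and we can compute it exactly.

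## 4 Determinants of Connected Query Sets

**Definition 4.1 (Scheme).** An *$(S,t)$-scheme* for $V\subseteq\mathbb Z^d$ is a list $u_1,\dots,u_S\in\mathbb R^d$ such that every element of $V$ is a $t$-sum of the $u_j$.

**Definition 4.2 (Connected set).** An *edge in direction $c$* of $V\subseteq\mathbb Z^d$ is a pair $(v,v+e_c)$ of elements of $V$. The set $V$ is *connected* if its edges form a connected undirected graph on $V$.

The set $V(T)$ is connected for every text $T$.

**Theorem 4.3.** *Let $V\subseteq\mathbb Z^d$ be a connected set with an $(S,t)$-scheme. Let $Q$ be a nonsingular $d\times d$ matrix, each row of which is a difference of two elements of $V$. Then $S\ge d$ and $|\det Q|\le(4t)^S$.*

*Proof.* Define the linear map $\phi:\mathbb R^S\to\mathbb R^d$ by $\phi(a)=\sum_ja_ju_j$. For every $v\in V$, fix $A(v)\in\mathbb Z^S$ with $\phi(A(v))=v$ and $\|A(v)\|_1\le t$.

Since $Q$ has no zero column and $V$ is connected, $V$ has an edge $(v_c,v_c+e_c)$ in every direction $c$. Put $E_c=A(v_c+e_c)-A(v_c)$, so that $\phi(E_c)=e_c$. Associate with every edge $(v,v+e_c)$ the *relation*

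$$A(v+e_c)-A(v)-E_c .$$

Each relation is an integer vector in $\ker\phi$ of $\ell_1$-norm at most $4t$. Let $N$ be the real span of the relations, and choose relations $R_1,\dots,R_\rho$ that form a basis of $N$.

The integer vectors

$$R_1,\dots,R_\rho,\ E_1,\dots,E_d\tag{1}$$

are linearly independent, because $\phi$ vanishes on $N$ and maps the $E_c$ to a basis. Hence $\rho+d\le S$. Their Gram determinant is a positive integer, so the parallelepiped that they span has $(\rho+d)$-dimensional volume at least $1$.

Write the $i$th row of $Q$ as $x_i-y_i$ with $x_i,y_i\in V$, and let $D_i=A(x_i)-A(y_i)$. Summing the relations, with the appropriate signs, along a path from $y_i$ to $x_i$ gives

$$D_i\in\sum_{c=1}^d Q[i,c]\,E_c+N .$$

Thus the list

$$R_1,\dots,R_\rho,\ D_1,\dots,D_d\tag{2}$$

is obtained from (1) by a block triangular matrix with diagonal blocks $I$ and $Q$. The volume spanned by (2) is therefore at least $|\det Q|$. By Hadamard's inequality, it is at most the product of the Euclidean norms of the vectors in (2). This product is at most $(4t)^\rho(2t)^d\le(4t)^S$. ∎

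A *signed projection* is a linear map $\pi:\mathbb R^d\to\mathbb R^{d'}$ that sends every $e_c$ to zero or to some $\pm e_j$.

**Lemma 4.4.** *If $V$ is connected and has an $(S,t)$-scheme, then the same holds for $\pi(V)$, for every signed projection $\pi$.*

*Proof.* The map $\pi$ sends the endpoints of an edge to a single point or to the endpoints of an edge. The vectors $\pi(u_j)$ form the scheme. ∎

**Lemma 4.5.** *Let $V\subseteq\mathbb Z^d$, and let $w\in\mathbb R^d$ be generic. If there are real numbers $u_1,\dots,u_S$ such that $\langle v,w\rangle$ is a $t$-sum of them for every $v\in V$, then $V$ has an $(S,t)$-scheme.*

*Proof.* Let $U$ be the span over $\mathbb Q$ of the numbers $w_c$ and $u_j$. As the $w_c$ are linearly independent, there is a $\mathbb Q$-linear map $\psi:U\to\mathbb Q^d$ with $\psi(w_c)=e_c$ for all $c$. Applying $\psi$ to $\langle v,w\rangle=\sum_ja_ju_j$ gives $v=\sum_ja_j\psi(u_j)$. ∎

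**Remark 4.6.** The group model is often defined by requiring the coefficients $a_j$ to be independent of the weights. In that case weights in $\{1,2\}$ suffice, even if each $u_j$ is an arbitrary function of $w$. The $j$th vector of the scheme then has $c$th coordinate $u_j(\mathbf 1+e_c)-u_j(\mathbf 1)$.

## 5 Large Determinants from Few Suffix Flips

This section proves the following theorem.

**Theorem 5.1.** *Let $K\ge1$ and $L=10^K$. There are vectors $v(0),\dots,v(20L)\in\{-1,1\}^L$ such that:*

1. *$v(0)$ is the all-ones vector.*
2. *For every $i\ge1$, there is $c_i\in[0..L]$ such that $v(i)$ is obtained from $v(i-1)$ by negating the coordinates in $(c_i..L]$.*
3. *The $L\times L$ matrix $H$ with rows $v(10),v(30),\dots,v(20L-10)$ satisfies $|\det H|\ge2^{KL/10}$.*

### 5.1 Preliminaries

A *flip* is a pair $(p,\beta)\in[1..L]\times\{0,1\}$, and $p$ is its *owner*. It negates all coordinates greater than $p$. If $\beta=1$, it negates coordinate $p$ as well.

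A *level-$k$ block* is an interval $(j\cdot10^k..(j+1)\cdot10^k]\subseteq[1..L]$. For $k\ge1$, it consists of ten blocks of level $k-1$, its *children*, numbered from left to right.

Each block $B$ will have a *schedule*, which is a sequence of $20|B|$ flips with owners in $B$. The *state* $v_B(i)\in\mathbb Z^L$ is obtained by applying the first $i$ of these flips to the indicator vector of $B$. The state is *marked* if $i\equiv10\pmod{20}$. Thus $B$ has $|B|$ marked states, and every level has $L$ of them.

Suppose that the schedule of $B$ interleaves the schedules of its children $B_1,\dots,B_{10}$. If its first $i$ flips include $a_c$ flips of $B_c$ for each $c$, then

$$v_B(i)=\sum_{c=1}^{10}(-1)^{a_1+\dots+a_{c-1}}\,v_{B_c}(a_c).\tag{3}$$

Indeed, a flip of an earlier child negates all of $B_c$, and a flip of a later child does not affect it.

### 5.2 The Construction

We use ten vectors $b^1,\dots,b^{10}\in[0..20]^{10}$, listed below with the entries equal to $10$ in bold.

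| $j$ | $b^j_1$ | $b^j_2$ | $b^j_3$ | $b^j_4$ | $b^j_5$ | $b^j_6$ | $b^j_7$ | $b^j_8$ | $b^j_9$ | $b^j_{10}$ | sum |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 1 | 9 | 0 | 0 | 0 | 0 | 0 | 0 | 0 | 0 | 0 | 9 |
| 2 | 11 | **10** | 7 | 0 | 0 | 0 | 0 | 0 | 0 | 1 | 29 |
| 3 | 12 | 15 | **10** | 0 | **10** | 0 | 0 | 0 | 0 | 2 | 49 |
| 4 | 13 | 20 | **10** | 9 | **10** | 0 | 4 | 0 | 0 | 3 | 69 |
| 5 | 14 | 20 | 20 | **10** | 11 | 0 | **10** | 0 | 0 | 4 | 89 |
| 6 | 15 | 20 | 20 | **10** | 20 | 8 | **10** | 1 | 0 | 5 | 109 |
| 7 | 16 | 20 | 20 | 16 | 20 | **10** | 11 | **10** | 0 | 6 | 129 |
| 8 | 17 | 20 | 20 | 20 | 20 | **10** | 20 | **10** | 5 | 7 | 149 |
| 9 | 18 | 20 | 20 | 20 | 20 | 20 | 20 | 13 | **10** | 8 | 169 |
| 10 | 19 | 20 | 20 | 20 | 20 | 20 | 20 | 20 | 20 | **10** | 189 |

The coordinates of $b^j$ sum to $20j-11$. With $b^{11}=(20,\dots,20)$, we also have $b^j+e_1+e_{10}\le b^{j+1}$ coordinatewise for all $j\in[1..10]$. Fix once and for all a monotone path of unit steps from $0$ to $b^1$, and one from each $b^j+e_1+e_{10}$ to $b^{j+1}$.

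**Construction 5.2.** Give every marked state on every level an independent uniform sign in $\{-1,1\}$.

*Level 0.* The schedule of $\{p\}$ consists of nineteen flips $(p,0)$ and one flip $(p,1)$. The latter is the eleventh flip if the sign $\varepsilon$ of the marked state is $+1$, and the tenth flip otherwise. The state at time $i$ is therefore $e_p$ for $i<10$, it is $\varepsilon e_p$ for $i=10$, and it is $-e_p$ for $i>10$.

*Level $k\ge1$.* The schedule of a block consists of $10^{k-1}$ *rounds*. Each round takes the next twenty flips of every child. Their order is described by a monotone path from $0$ to $(20,\dots,20)$, in which a step in direction $c$ takes the next flip of child $c$.

The path follows the fixed pieces above, so we only have to connect each $b^j$ to $b^j+e_1+e_{10}$. The intermediate point has coordinate sum $20j-10$, so it gives the $j$th marked state of the round. We choose $b^j+e_1$ if the sign of this state is $+1$, and $b^j+e_{10}$ otherwise.

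**Lemma 5.3.** *Fix all signs on levels below $k$. An unmarked state of level $k$ does not depend on the remaining signs. A marked state of level $k$ depends only on its own sign.*

*Proof.* For $k=0$, this is stated in the construction. For $k\ge1$, the states of the children are fixed. By (3), a state is then determined by its point on the path. Only the marked points depend on signs, and each depends on its own. ∎

### 5.3 Analysis of the Determinant

During a round, each child passes through exactly one of its marked states. Earlier rounds have used an even number of flips of every child. By (3), at a point $a$ of the path, the coefficient of the marked state of child $c$ is therefore

$$\kappa_c(a)=[a_c=10]\cdot(-1)^{a_1+\dots+a_{c-1}}.$$

Define the $10\times10$ matrix $G$ by

$$G[j,c]=\tfrac12\left(\kappa_c(b^j+e_1)-\kappa_c(b^j+e_{10})\right).$$

**Lemma 5.4.** $|\det G|=2$.

*Proof.* Among the twenty points $b^j+e_1$ and $b^j+e_{10}$, only $b^1+e_1$ has first coordinate $10$, and only $b^{10}+e_1$ has last coordinate $10$. The only nonzero entries in columns $1$ and $10$ are thus $G[1,1]=G[10,10]=\frac12$.

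For $c\in[2..9]$, we have $G[j,c]=-[b^j_c=10]\cdot(-1)^{b^j_1+\dots+b^j_{c-1}}$. From the table, the nonzero entries in these columns are $G[2,2]=G[9,9]=1$ and the three submatrices

$$G[\{3,4\},\{3,5\}]=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad G[\{5,6\},\{4,7\}]=G[\{7,8\},\{6,8\}]=\begin{pmatrix}-1&1\\1&1\end{pmatrix}.$$

After a permutation of its columns, $G$ is block diagonal. Hence $|\det G|=\frac14\cdot2^3=2$. ∎

Let $H_k$ be the $L\times L$ matrix whose rows are the marked states of level $k$, ordered by block and then by time. Let $\chi_k$ be the product of all signs on levels $0,\dots,k$.

**Lemma 5.5.** *For every $k\in[0..K]$, we have $\left|\mathbb E[\chi_k\det H_k]\right|=2^{kL/10}$.*

*Proof.* The matrix $H_0$ is diagonal, with the signs of level $0$ on its diagonal. Thus $\chi_0\det H_0=1$.

Let $k\ge1$, and first fix all signs below level $k$. By Lemma 5.3, the $i$th row of $H_k$ is $C_i+\varepsilon_iD_i$, where $\varepsilon_i$ is its sign and the vectors $C_i,D_i$ are fixed. Here $D_i$ is half the difference of the two possible values of the row. Let $D$ be the matrix with rows $D_i$. The determinant is linear in each row, so the coefficient of $\prod_i\varepsilon_i$ in $\det H_k$ is $\det D$. Therefore,

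$$\mathbb E[\chi_k\det H_k]=\mathbb E[\chi_{k-1}\det D].\tag{4}$$

By (3), each $D_i$ is a linear combination of states of level $k-1$, with coefficients that depend on no sign. Separating marked from unmarked states, we write

$$D=\widehat G\,H_{k-1}+Z,$$

where the rows of $Z$ are combinations of unmarked states. Level $k$ has $L/10$ rounds in total, and every marked state of level $k-1$ belongs to exactly one of them. Up to a permutation of its columns, $\widehat G$ is thus block diagonal with $L/10$ copies of $G$. Lemma 5.4 gives $|\det\widehat G|=2^{L/10}$.

Now fix only the signs below level $k-1$. By Lemma 5.3, the matrix $Z$ is constant, and the entries of $\widehat GH_{k-1}$ are affine functions of the $L$ signs of level $k-1$. Expand $\det D$ into $2^L$ determinants, taking each row either from $\widehat GH_{k-1}$ or from $Z$.

A determinant that takes a row from $Z$ is a polynomial of degree at most $L-1$ in these $L$ signs. Each of its monomials misses some sign, so its product with $\chi_{k-1}$ has expectation zero. Only the determinant with no row from $Z$ remains, and

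$$\mathbb E[\chi_{k-1}\det D]=\det\widehat G\cdot\mathbb E[\chi_{k-1}\det H_{k-1}].$$

Together with (4), this completes the induction. ∎

*Proof of Theorem 5.1.* Since $|\chi_K|=1$, Lemma 5.5 gives a choice of signs with $|\det H_K|\ge2^{KL/10}$. Let $v(i)$ be the states of the block $[1..L]$ for this choice. Every flip negates a suffix, and $H=H_K$. ∎

## 6 Halfplane Range Queries

**Lemma 6.1.** *For every finite point set $\mathcal P\subset\mathbb R^2$, the indicator vectors of the subsets of $\mathcal P$ cut off by halfplanes form a connected set.*

*Proof.* Take a halfplane and perturb it, without changing its subset, so that its boundary is parallel to no line through two points of $\mathcal P$. Translating it inwards then removes the points one at a time. This gives a path to the zero vector. ∎

*Proof of Theorem 1.2.* Let $h$ be the largest integer with $2h^3\le n$, and let $q=h^3$. Take the $2q$ points of the grid $[1..h]\times[1..2h^2]$, and add $n-2q$ further points with negative first coordinates.

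Consider the $q$ lines $y=ax+b$ with $a\in[1..h]$ and $b\in[1..h^2]$. Let $A$ be their $q\times2q$ incidence matrix with the grid. Every line contains $h$ grid points, every point lies on at most $h$ of the lines, and two lines share at most one point. The matrix $\Gamma=AA^{\mathsf T}$ therefore has diagonal entries $h$. Its other entries are $0$ or $1$, with at most $h(h-1)$ ones in each row. Hence

$$\operatorname{tr}\Gamma=qh\qquad\text{and}\qquad\operatorname{tr}\Gamma^2\le2qh^2.$$

Let $k$ be the number of eigenvalues of $\Gamma$ that are at least $h/2$. These eigenvalues sum to at least $qh/2$. The Cauchy–Schwarz inequality gives $(qh/2)^2\le k\cdot2qh^2$, so $k\ge q/8$.

By the Cauchy–Binet formula, the sum of the squares of all $k\times k$ minors of $A$ is the $k$th elementary symmetric polynomial of the eigenvalues of $\Gamma$. The eigenvalues are nonnegative, so this sum is at least $(h/2)^k$. There are at most $2^{3q}$ minors. Some $k\times k$ submatrix $Q$ of $A$ thus satisfies

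$$2\log|\det Q|\ge\tfrac q8\log\tfrac h2-3q=\Omega(n\log n).$$

By Lemma 4.5, an $(S,t)$-structure gives an $(S,t)$-scheme for the indicator vectors of the halfplanes. Project these vectors onto the $k$ columns of $Q$. By Lemmas 6.1 and 4.4, the image is connected and has an $(S,t)$-scheme. The indicator vector of a line is the difference of those of two halfplanes. Theorem 4.3 therefore applies to $Q$ and gives $S\log(4t)=\Omega(n\log n)$. ∎

## 7 Lower Bounds for Random Access and SA Queries

### 7.1 Preliminaries

**Lemma 7.1.** *Let $T$ be a square-free text with generic weights. If $T$ has an $(S,t)$-structure for random access or for suffix array queries, then $V(T)$ has an $(S+1,t)$-scheme.*

*Proof.* Let $n=|T|$, and add $\mathrm{pos}(n)$ to the stored numbers. The value $\mathrm{pos}(0)=0$ is the empty sum. By Lemma 4.5, it suffices to show that $\mathrm{pos}(i)$ is a $t$-sum for every $i\in[1..n-1]$.

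For suffix array queries, this holds because $\mathrm{SA}$ is a permutation.

For random access, suppose that $\mathrm{pos}(i)$ is not a $t$-sum. There are finitely many $t$-sums, so some open interval around $\mathrm{pos}(i)$ contains none. The query procedure behaves identically for all $y$ in this interval. However, it must return $T[i]$ just below $\mathrm{pos}(i)$ and $T[i+1]\ne T[i]$ just above it. ∎

In the next two subsections, $L=10^K$ and $M=20L$. The vectors $v(i)$, the positions $c_i$, and the matrix $H$ are those of Theorem 5.1.

We say that a text $T$ *contains* a matrix $Q$ if there is a signed projection $\pi$ such that every row of $Q$ is the image of the letter-count vector of a substring of $T$. Each row is then a difference of two elements of $\pi(V(T))$. If $Q$ is a nonsingular $d\times d$ matrix, Lemma 4.4 and Theorem 4.3 show that every $(S,t)$-scheme for $V(T)$ satisfies

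$$S\ge\max\left(d,\ \frac{\log|\det Q|}{\log(4t)}\right).\tag{5}$$

### 7.2 Texts with Few LZ77 Phrases

**Lemma 7.2.** *There is a square-free text of length at most $50L^2$ that contains $H$ and has an LZ77-like parsing with at most $125L$ phrases, none of which overlaps its source.*

*Proof.* Use distinct letters $\mathtt a_p,\mathtt b_p$ for $p\in[1..L]$. For $i\in[0..M]$, define strings $X_i$ and $Y_i$ of length $L$ by

$$(X_i[p],Y_i[p])=\begin{cases}(\mathtt a_p,\mathtt b_p)&\text{if }v(i)_p=1,\\(\mathtt b_p,\mathtt a_p)&\text{if }v(i)_p=-1.\end{cases}$$

The text lists $X_0,Y_0,\dots,X_M,Y_M$, each followed by a separator that occurs nowhere else. Its length is $2(L+1)(M+1)\le50L^2$. A square cannot contain a separator, and the letters between two consecutive separators are distinct. The text is therefore square-free.

For $i\ge1$, we have

$$X_i=X_{i-1}[1..c_i]\,Y_{i-1}(c_i..L]\qquad\text{and}\qquad Y_i=Y_{i-1}[1..c_i]\,X_{i-1}(c_i..L].$$

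These two strings and their separators take at most six phrases. The total is at most $2L+2+6M\le125L$.

Finally, map $\mathtt a_p$ to $e_p$, map $\mathtt b_p$ to $-e_p$, and map the separators to zero. The image of $X_i$ is $v(i)$, so the text contains $H$. ∎

### 7.3 Texts with Few BWT Runs

The second text is the transpose of the first. It records, for each letter, which of the two strings holds it at each time.

**Lemma 7.3.** *There is a square-free text of length at most $50L^2$ that contains $H^{\mathsf T}$ and whose BWT has at most $82L$ runs.*

*Proof.* The letters are triples of integers, ordered lexicographically. The first component of a letter is its *layer*. For $s\in\{-1,1\}$ and $p\in[1..L]$, put $\tau_i=s\cdot v(i)_p$ and define the word

$$W_{s,p}=\big(0,\tau_0,[p>c_1]\big)\,\big(1,\tau_1,[p>c_2]\big)\cdots\big(M-1,\tau_{M-1},[p>c_M]\big)\,\big(M,\tau_M,p\big).$$

The text is the concatenation of these $2L$ words, so its length is $2L(M+1)\le50L^2$. The letters within a word are distinct, and its last letter occurs nowhere else. The text is therefore square-free.

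Give the label $(\tau_i,p)$ to the suffix that starts at the layer-$i$ letter of $W_{s,p}$. The $2L$ suffixes of one layer occupy an interval of the suffix array, and their labels are distinct.

We claim that they are sorted by label, and prove this by downward induction on $i$. For $i=M$, their first letters decide. For $i<M$, take two labels $(\tau,p)<(\tau',p')$. If the first letters of the two suffixes differ, they are in the same order as the labels. Otherwise, $\tau=\tau'$, and $p<p'$ lie on the same side of $c_{i+1}$. The labels in layer $i+1$ then have equal first components, and the induction hypothesis applies.

For $i\ge1$, the letter preceding the suffix with label $(\tau,p)$ in layer $i$ is determined by $\tau$ and $[p>c_i]$. By the claim, this layer contributes at most four runs to the BWT. Layer $0$ contributes at most $2L$ runs, whatever the preceding letters are. The total is at most $4M+2L=82L$.

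Finally, map a letter $(i,\tau,\cdot)$ to $\tau e_j$ if $i=20j-10$ for some $j$, and to zero otherwise. The image of $W_{1,p}$ is the $p$th column of $H$. ∎

### 7.4 The Final Trade-off

**Proposition 7.4.** *Let $n\ge m\ge2$ and $\mu=\min(m,n/m)$. There are square-free texts $T_{\rm LZ}$ and $T_{\rm BWT}$ of length at most $n$ such that $T_{\rm LZ}$ has a non-overlapping LZ77-like parsing with at most $m$ phrases and $r(T_{\rm BWT})\le m$. For either text $T$, every $(S,t)$-scheme for $V(T)$ satisfies $S\ge2$ and*

$$S=\Omega\!\left(m+\frac{m\log\mu}{\log(2t)}\right).$$

*Proof.* If $\mu<1250$, take a text of $m$ distinct letters. It contains the $m\times m$ identity matrix, so (5) gives $S\ge m$, which suffices.

Otherwise, let $L=10^K$ be the largest power of ten with $125L\le\mu$, and let $R=\lfloor m/(125L)\rfloor\ge1$. Then $K\ge1$, $K=\Omega(\log\mu)$, and $RL\ge m/250$.

Concatenate $R$ copies of the text from Lemma 7.2 to obtain $T_{\rm LZ}$, and $R$ copies of the text from Lemma 7.3 to obtain $T_{\rm BWT}$. Let the copies use disjoint intervals of the alphabet. Both texts are square-free and have length at most $50L^2R\le\mu m\le n$.

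The first text has at most $125LR\le m$ phrases. In the second, the order of the suffixes of a layer is decided inside the words $W_{s,p}$. The count in Lemma 7.3 thus applies to each copy, and there are at most $82LR\le m$ runs.

Each text contains a block diagonal matrix with $R$ blocks, all equal to $H$ or all equal to $H^{\mathsf T}$. This matrix has order $RL$ and determinant at least $2^{RKL/10}$ in absolute value. The claim follows from (5). ∎

### 7.5 Consequences

We first show that the LZ77 trade-off is tight. An *AVL grammar* has rules $A\to BC$ in which the heights of $B$ and $C$ differ by at most one. Every text $T$ of length $n$ has an AVL grammar of size $O(z(T)\log n)$ and height $O(\log n)$ [Ryt03, Gaw11]; see also [KK23, Section 5.1].

**Proposition 7.5.** *Let $T$ have length $n\ge4$, let $z=z(T)$, and let $t\ge\log^2n$. For any weights, $T$ has an $(S,O(t))$-structure for both queries with $S=O(z+z\log n/\log t)$.*

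*Proof.* Let $h=\max(2,\lceil\frac12\log t\rceil)$, and take an AVL grammar of size $g=O(z\log n)$. For some $\rho$, at most $2g/h$ nonterminals have height congruent to $\rho$ or $\rho+1$ modulo $h$. Store the weights of their expansions and the weights of the at most $z$ letters.

Heights drop by one or two along each edge of the parse tree. Every downward path therefore meets a stored symbol within $h$ steps, so the weight of every symbol is a $2^h$-sum. Each prefix of $T$ is a concatenation of the expansions of $O(\log n)$ symbols. Hence every $\mathrm{pos}(i)$ is a sum of $O(\sqrt t\log n)=O(t)$ stored numbers. This answers suffix array queries, and binary search answers random access queries. ∎

A *bidirectional macro scheme* [SS82] splits a text into phrases. Each phrase is an explicit letter or refers to another occurrence of itself, to its left or right. The scheme has *height* at most $h$ if every position reaches an explicit letter after following at most $h$ references.

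**Corollary 7.6.** *Every bidirectional macro scheme of height at most $h$ for $T_{\rm LZ}$ has $\Omega(m\log\mu/\log(h+2))$ phrases.*

*Proof.* Write $T=T_{\rm LZ}$, and let $f(i)$ be the position to which $i$ refers. The vector $P_T(i)-P_T(f(i))$ is the same for all positions $i$ of one copied phrase. Store this vector for every copied phrase, and store $P_T(i)$ for every explicit position $i$. Following the references expresses every $P_T(i)$ as a sum of at most $h+1$ stored vectors. A macro scheme with $b$ phrases thus gives a $(b,h+1)$-scheme for $V(T)$, and Proposition 7.4 applies. ∎

### 7.6 Summary

Take the texts of Proposition 7.4 with any generic weights. By Lemma 7.1, an $(S,t)$-structure for random access or suffix array queries gives an $(S+1,t)$-scheme. Since $S+1\ge2$, we have $S\ge(S+1)/2$, and Proposition 7.4 yields

$$S=\Omega\!\left(m+\frac{m\log\min(m,n/m)}{\log(2t)}\right).$$

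This proves Theorem 1.1.
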